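\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Capillary graphs with rough contact angle]{A sharp gradient estimate for capillary graphs with H\"older continuous contact angle}
\author{Claude}
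\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the contact angle must be for the boundary gradient estimate of the capillary problem to hold. In every dimension the estimate holds for angles of class $C^{0,1/2}$, and it fails for each smaller H\"older exponent. The classical estimates require a Lipschitz angle. For a modulus of continuity $\om$ with power decay, the exact threshold is $\int_0\om^{-2}=\infty$. When this integral converges, solutions inherit the modulus $\om$ of the angle, and in general no better one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain with $C^2$ boundary and inner unit normal $\nn$. For a function $u$ on $\Om$ we write
\[
W=\sqrt{1+|Du|^2},\qquad Tu=\frac{Du}{W}.
\]
The \emph{capillary problem} asks for a graph of prescribed mean curvature which meets the wall $\p\Om\times\R$ at a prescribed angle $\theta$. With $\beta=\cos\theta$, it reads
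\begin{equation}\label{eq:cap}
\dv Tu=H(x,u)\quad\text{in }\Om,\qquad -Tu\cdot\nn=\beta(x)\quad\text{on }\p\Om .
\end{equation}
The choice $H=\kappa u$, $\kappa>0$, describes a liquid at rest in a vertical tube under gravity, see \cite{Finn}. A non-constant $\beta$ corresponds to a wall made of inhomogeneous material. Throughout the paper we assume
\begin{equation}\label{eq:data}
\begin{gathered}
H\in C^1(\overline\Om\times\R),\qquad \p_zH\ge0,\qquad |\beta|\le\beta_0<1,\\
|u|\le M,\qquad |H|+|D_xH|\le L\ \text{ on }\overline\Om\times[-M,M],
\end{gathered}
\end{equation}
and we call $n,\Om,\beta_0,M,L$ the \emph{data}.

The equation is not uniformly elliptic, and the classical solvability of \eqref{eq:cap} rests on an a priori bound for $|Du|$. The interior bound goes back, in higher dimensions, to Bombieri--De Giorgi--Miranda \cite{BDM}. Bounds up to the boundary were obtained by Ural'tseva \cite{Ura}, Spruck \cite{Spr}, Simon--Spruck \cite{SS} and Gerhardt \cite{Ger}, and later by Lieberman \cite{Lie83} and Korevaar \cite{Kor88}; see also the book \cite{Lie13}. Recently Wang--Wei--Zhang \cite{WWZ} and Wang--Wei--Xia--Zhang \cite{WWXZ} proved local estimates in a half-space for constant angles. All these proofs differentiate the boundary condition, and thus need $\beta$ to be at least Lipschitz. The same hypothesis appears in the recent work of Eto--Jang \cite{EJ} on a related problem. At the other extreme, the discontinuities which arise for $n=2$ at corners and at jumps of $\beta$ were analysed by Lancaster--Siegel \cite{LS} and Lancaster \cite{Lan}.

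To our knowledge the range in between has remained open. For a uniformly elliptic conormal problem, any H\"older datum gives a solution which is $C^1$ up to the boundary. It is natural to ask whether this is true for \eqref{eq:cap} and, if not, what the right condition on $\beta$ is. The regularity theory for capillary hypersurfaces \cite{Tay,DPM} does not answer this question, since a regular hypersurface may well have a vertical tangent plane.

In this paper we give the answer in all dimensions. By a \emph{modulus} we mean a concave increasing bijection $\om$ of $[0,\infty)$, and we say that $\beta$ has modulus $\om$ if $|\beta(x)-\beta(y)|\le\om(|x-y|)$ for all $x,y\in\p\Om$.

\begin{theorem}\label{thm:grad}
Let $u\in C^3(\Om)\cap C^1(\overline\Om)$ solve \eqref{eq:cap}, and assume \eqref{eq:data}. Suppose that $\beta$ has a modulus $\om$ such that $r^{-\gamma}\om(r)$ is nondecreasing for some $\gamma>0$, and
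\begin{equation}\label{eq:YW}
\int_0^1\frac{dr}{\om(r)^2}=\infty .
\end{equation}
Then $\sup_\Om|Du|\le C$, where $C$ depends only on the data and on $\om$.
\end{theorem}

The theorem applies to $\beta\in C^{0,1/2}(\p\Om)$, and even to $\om(r)=\sqrt{r\log(e+1/r)}$. Condition \eqref{eq:YW} is the one found by Yamada--Watanabe \cite{YW} for pathwise uniqueness in stochastic differential equations. On the way to Theorem \ref{thm:grad} we prove two estimates which need no assumption on the modulus.

\begin{theorem}\label{thm:mod}
Let $u\in C^3(\Om)\cap C^1(\overline\Om)$ solve \eqref{eq:cap}, and assume \eqref{eq:data}. There is a constant $C$, depending only on the data, such that
\begin{equation}\label{eq:hopf-intro}
|Du(x)|\le\frac{C}{\dist(x,\p\Om)},\qquad x\in\Om,
\end{equation}
and such that, if $\beta$ has modulus $\om$, then
\begin{equation}\label{eq:mod-intro}
|u(x)-u(y)|\le C\big(\om(|x-y|)+|x-y|^{1/2}\big),\qquad x,y\in\overline\Om .
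\end{equation}
\end{theorem}

Note that \eqref{eq:hopf-intro} involves no regularity of $\beta$, whereas the interior estimate alone gives a bound which is exponential in the reciprocal of the distance. For the capillary tube we obtain the following consequence.

\begin{corollary}\label{cor:exist}
Let $\p\Om$ be smooth, $\kappa>0$, and let $\beta:\p\Om\to(-1,1)$ have modulus $\om$. Then \eqref{eq:cap} with $H=\kappa u$ has a unique weak solution $u\in W^{1,1}(\Om)\cap L^\infty(\Om)$. It belongs to $C^\infty(\Om)\cap C^0(\overline\Om)$ and satisfies \eqref{eq:hopf-intro} and \eqref{eq:mod-intro}. If $\om$ is as in Theorem \ref{thm:grad}, then $u\in C^{1,\alpha'}(\overline\Om)$ for some $\alpha'>0$, and the boundary condition holds at every point.
\end{corollary}

These results cannot be improved, even for minimal graphs over a ball.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $\theta_0\in(0,\pi)$, and let $\om$ be any modulus for which \eqref{eq:YW} fails. There are a ball $\Om\subset\R^n$ with $0\in\p\Om$ and a solution $u\in C^\infty(\overline\Om\setminus\{0\})\cap C^0(\overline\Om)$ of $\dv Tu=0$ with the following properties.
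\begin{enumerate}
\item $Tu$ extends continuously to $\overline\Om$. The function $\beta=-Tu\cdot\nn$ has modulus $C\om$ on $\p\Om$, and satisfies $\max|\beta|<1$ and $\beta(0)=\cos\theta_0$.
\item $\limsup_{x\to0}|u(x)-u(0)|/\om(|x|)>0$. In particular $u$ is not Lipschitz.
\item $u$ is the uniform limit of minimal graphs $u_\ep\in C^\infty(\overline\Om)$ whose functions $\beta_\ep=-Tu_\ep\cdot\nn$ have modulus $C\om$ and converge uniformly to $\beta$, while $\sup_\Om|Du_\ep|\to\infty$.
\end{enumerate}
\end{theorem}

Thus on the H\"older scale the regularity jumps. For $\beta\in C^{0,\alpha}$ with $\alpha<\frac12$ the solution is $C^{0,\alpha}$ and in general no better, while for $\alpha\ge\frac12$ its gradient is bounded. We mention that the abstract of \cite{Liang} announces a Lipschitz bound which involves the angle only through $\sup|\cos\theta|$. By Theorem \ref{thm:sharp}, no such bound holds for variable angles.

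Let us describe the proof. We bound $v=1/W$ from below by estimating the distance between the graph $\Si$ and its vertical translate by $t$. Write $d$ for the distance to the wall. There are three ingredients.
\begin{itemize}
\item The contact set is porous in the wall. This yields a strictly subharmonic function on every thin layer of $\Si$ along the wall (Proposition \ref{prop:barrier}), even where $\Si$ is parallel to the wall. A Hopf-type bound $v\ge ad$ follows.
\item For a constant angle and a flat wall, the capillary area element $W+\beta\,Du\cdot\nn$ has vanishing conormal derivative along $\p\Si$. This identity is due to Ural'tseva \cite{Ura} and Gerhardt \cite{Ger}, and was extended to anisotropic area elements in \cite[Section 2.3]{WWXZ}. We prove a two-point version of it (Lemma \ref{lem:bdry}), in which only the difference $\beta(x)-\beta(y)$ appears. It shows that $v\ge ad$ forces a gap of size about $\om^{-1}(at)$ between the two surfaces, up to the wall.
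\item This gap improves the Hopf constant at the scale $r\approx t$, from $a$ to $a+c\,\om^{-1}(ar)/r^2$. Under \eqref{eq:YW} the improvements accumulate, and after a controlled number of steps the gap is so large that a gradient bound follows directly.
\end{itemize}
The doubling of variables with a reflection is in the tradition of Ishii--Lions \cite{IL}; see \cite{BDL} for Neumann problems and \cite{AC} for quasilinear equations. Distances between nearby surfaces of prescribed mean curvature were used by Korevaar \cite{Kor86,Kor88} and Ilmanen \cite{Ilm}.

\medskip
\noindent\emph{Organization of the paper.} Section \ref{sec:pre} fixes the notation. In Section \ref{sec:barrier} we construct the barrier and prove the Hopf-type bound. Section \ref{sec:two} contains the two-point inequalities, which are applied in Section \ref{sec:gap} to estimate the gap. The main results are proved in Section \ref{sec:proof}.

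\section{Preliminaries}\label{sec:pre}

Until the end of the proof of Theorem \ref{thm:grad}, $u\in C^3(\Om)\cap C^1(\overline\Om)$ is a solution of \eqref{eq:cap} and \eqref{eq:data} holds. Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on the data. The same applies to the small radius $r_0\in(0,1)$, which will be decreased finitely many times.

\subsection{Capillary graphs}
Points of $\R^{n+1}$ are written $X=(x,z)$ and $Y=(y,z')$, and $e=(0,\dots,0,1)$. Functions of $x$ are also regarded as functions of $X$, and $D$ is the Euclidean gradient. Let $d$ be the signed distance to $\p\Om$, positive in $\Om$. It is $C^2$ near $\p\Om$, and there, for small $|x-y|$,
\begin{equation}\label{eq:taylor}
|d(y)-d(x)-Dd(x)\cdot(y-x)|\le C|x-y|^2 .
\end{equation}
We denote the wall by $S=\p\Om\times\R$, the graph of $u$ over $\overline\Om$ by $\Si$, and we put
\[
U^-=\{(x,z):x\in\overline\Om,\ z\le u(x)\},\qquad U^+=\{(x,z):x\in\overline\Om,\ z\ge u(x)\}.
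\]
The upward unit normal is $\nu=(-Tu,v)$, where $v=1/W$. On $S$ we have $Dd=\nn$, and the boundary condition reads $\nu\cdot\nn=\beta$.

Let $\nabla$ and $\Delta$ be the gradient and the Laplacian of $\Si$, and let $A$ be its vector valued second fundamental form, so that $\tr A=H\nu$. For an ambient function $\phi$,
\begin{equation}\label{eq:lap}
\Delta\phi=\tr_{T\Si}D^2\phi+H\,D\phi\cdot\nu .
\end{equation}
In particular $|\Delta d|\le C$ near the wall. The identity $\Delta\nu=-|A|^2\nu-\nabla H$, together with $\nabla H\cdot e=(1-v^2)\p_zH+v\,D_xH\cdot Tu\ge-Lv$, gives
\begin{equation}\label{eq:jacobi}
\Delta v\le Lv .
\end{equation}
We use the classical interior gradient estimate (see \cite{Kor86}) in the following form: under \eqref{eq:data}, for every $r>0$ there is $c(r)>0$, depending only on $r,n,M,L$, such that
\begin{equation}\label{eq:interior}
v\ge c(r)\quad\text{on }\{d\ge r\}.
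\end{equation}

\begin{definition}
A pair of positive numbers $(a,r)$ is \emph{admissible} if $r\le r_0$ and $v\ge a\min\{d,r\}$ on $\overline\Om$.
\end{definition}
We take $r_0$ smaller than the inradius of $\Om$. Since $v\le1$, admissible pairs satisfy $ar\le1$.

\subsection{Moduli of continuity}
By concavity, $\om(Kr)\le K\om(r)$ for $K\ge1$, and $\om^{-1}(s)/s$ is nondecreasing. Writing $\om^{-2}=2\int_\om^\infty s^{-3}ds$ and using Fubini's theorem, we see that
\begin{equation}\label{eq:YW2}
\eqref{eq:YW}\quad\Longleftrightarrow\quad\int_0^1\frac{\om^{-1}(s)}{s^3}\,ds=\infty .
\end{equation}

Condition \eqref{eq:YW} is preserved when $\om$ is replaced by $\om+\sqrt r$. This is clear if $\om\ge\sqrt r$ near $0$. Otherwise $\om(r_k)<\sqrt{r_k}$ for some $r_k\to0$, and the integral of $(\om+\sqrt r)^{-2}$ over each $[r_k/2,r_k]$ is at least $1/8$. The monotonicity of $r^{-\gamma}\om$ is preserved as well, once we decrease $\gamma$ to at most $\frac12$. Hence for Theorems \ref{thm:grad} and \ref{thm:mod} we may and do assume
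\begin{equation}\label{eq:sqrt}
\om(r)\ge\sqrt r,\qquad\gamma\le\tfrac12 .
\end{equation}

\subsection{The gap function}
For $t>0$ and $X\in U^-$ define
\[
\rho_t(X)=\dist(X,U^++te)>0 .
\]
This is nondecreasing in $t$.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item If $\rho_t\ge p$ on $U^-$, then $|u(x)-u(y)|<t$ whenever $|x-y|<p$.
\item For $X\in\Si\setminus S$ we have $\limsup_{t\to0}\rho_t(X)/t\le v(X)$.
\item If $(a,r)$ is admissible, then $\rho_t\ge\dfrac{at}{1+at}\min\{d,r\}$ on $U^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u(x)-u(y)\ge t$, then $(x,u(y)+t)\in U^-$ and $(y,u(y)+t)\in U^++te$. This gives (1).

Let $f=z-u(x)$, so that $Df=\nu/v$ and $U^++te=\{f\ge t\}$. Then (2) follows from $f(X+s\nu)=s/v+o(s)$.

For (3), put $m=\min\{d(X),r\}$ and $\rho=\rho_t(X)$. We may assume $\rho<m$. Along the segment from $X$ to a nearest point of $U^++te$, the function $f$ increases by at least $t$, and $v\ge a(m-\rho)$. Hence $at(m-\rho)\le\rho$.
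\end{proof}

\section{Barrier estimates}\label{sec:barrier}

Nothing in this section depends on the modulus of $\beta$. Balls are taken in $\R^{n+1}$.

\subsection{Density estimates and porosity}
The first lemma is standard, cf.\ \cite{DPM}. We include the short proof, in which the wetted area is controlled by testing with the normal field of the wall, as in the trace estimate of \cite[Section 4.2]{WWXZ}.

\begin{lemma}\label{lem:density}
Let $0\le d(Z)\le r_0$ and $0<r\le r_0$. Then $\cH^n(\Si\cap B_r(Z))\le Cr^n$. If $Z\in\Si$, then also $|U^\pm\cap B_r(Z)|\ge cr^{n+1}$.
\end{lemma}

\begin{proof}
Let $V(s)=|U^-\cap B_s(Z)|$. For a.e.\ $s$, the boundary of $U^-\cap B_s(Z)$ consists of a part of $\Si$ with area $\mathcal A$, a part of $S$ with area $\mathcal W$, and a part of the sphere with area $V'$. The field $\nu(x)$ has divergence $-H(x,u(x))$. Applying the divergence theorem to $\nu$ and to $Dd$, we get
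\[
\mathcal A\le\beta_0\mathcal W+V'+LV,\qquad \mathcal W\le\mathcal A+V'+CV .
\]
Since $\beta_0<1$, this gives $\mathcal A+\mathcal W\le C(V'+V)\le Cs^n$, which proves the upper bound.

The isoperimetric inequality now yields $V^{n/(n+1)}\le C(V'+V)$. For small $r_0$ the last term can be absorbed. If $Z\in\Si$, then $V(s)>0$ for $s>0$, and integration gives $V(r)\ge cr^{n+1}$. The argument for $U^+$ is the same.
\end{proof}

Density estimates are known to imply porosity, see e.g.\ \cite{DS}. We need the holes to be centred on the wall.

\begin{lemma}\label{lem:holes}
There is $c_0\in(0,1)$ such that for all $Z\in S$ and $0<R\le r_0$ one can find $Z'\in S\cap B_R(Z)$ with $\Si\cap B_{c_0R}(Z')=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\Si$ meets $B_{c_0R}(Z')$ for every $Z'\in S\cap B_R(Z)$, and let $c_0R\le s\le R$. By Lemma \ref{lem:density}, each of $U^\pm\cap B_{2s}(Z')$ has volume at least $cs^{n+1}$. Consider the convex set
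\[
\mathcal C=B_{2s}(Z')\cap\{(X-Z')\cdot\nn(Z')>\ep s\}.
\]
By \eqref{eq:taylor}, if $r_0$ is small in terms of $\ep$, then $\mathcal C\subset\{\ep s/2<d<2s\}$, and the part of $B_{2s}(Z')\cap\{d\ge0\}$ outside $\mathcal C$ has volume at most $C\ep s^{n+1}$. Fix $\ep<1$ so small that both $U^\pm\cap\mathcal C$ have volume at least $cs^{n+1}/2$. The relative isoperimetric inequality in $\mathcal C$ gives $\cH^n(\Si\cap\mathcal C)\ge cs^n$.

There are at least $c(R/s)^n$ disjoint balls $B_{2s}(Z')$ with centres in $S\cap B_R(Z)$. Therefore
\[
\cH^n\big(\Si\cap B_{3R}(Z)\cap\{\ep s/2<d<2s\}\big)\ge cR^n .
\]
For $s=(\ep/4)^kR$, $k=0,1,\dots$, these layers are disjoint. Since $\cH^n(\Si\cap B_{3R}(Z))\le CR^n$, the number of $k$ with $(\ep/4)^k\ge c_0$ is at most $C$. This is false for small $c_0$.
\end{proof}

\subsection{A subharmonic function in a thin layer}

\begin{proposition}\label{prop:barrier}
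There is $C_0\ge1$ such that for every $0<r\le r_0$ there is a $C^2$ function $\psi_r$ on $\{0\le d\le r\}\subset\R^{n+1}$ with
\[
0\le\psi_r\le C_0,\qquad|D\psi_r|\le C_0/r,\qquad\Delta\psi_r\ge r^{-2}\ \text{ on }\Si\cap\{0<d\le r\}.
\]
\end{proposition}

\begin{proof}
Put $R=4r/c_0$. Take a maximal $R$-separated subset of $S$, and apply Lemma \ref{lem:holes} at each of its points. We obtain points $Z_k\in S$ with $\dist(Z_k,\Si)\ge4r$. Every point of the layer is within distance $3R$ of some $Z_k$, and the balls $B_{4R}(Z_k)$ have bounded overlap. Let
\[
\Psi=\sum_k(16-s_k^2)_+^q,\qquad s_k=|X-Z_k|/R,
\]
where $q\ge3$ is fixed so that $2(q-1)c_0^2\ge32n+1$. Then $\Psi+r|D\Psi|+r^2|D^2\Psi|\le C$.

Let $X\in\Si$ be a point of the layer at which $|\nabla d|\le\frac14$. Suppose $s_k<4$, and put $w=(X-Z_k)/|X-Z_k|$. By \eqref{eq:taylor} we have $|w\cdot Dd(X)|\le\frac14+CR\le\frac13$. The component of $\nu$ orthogonal to $Dd$ has length $|\nabla d|$, so $|w\cdot\nu|\le\frac13+\frac14$. Hence the tangential part of $w$ satisfies $|w^\top|^2\ge\frac12$. As $s_k\ge c_0$,
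\[
\tr_{T\Si}D^2(16-s_k^2)^q=\frac{q}{R^2}(16-s_k^2)^{q-2}\Big(4(q-1)s_k^2|w^\top|^2-2n(16-s_k^2)\Big)\ge\frac{(16-s_k^2)^{q-2}}{R^2}.
\]
Some $s_k$ is at most $3$, and so $\tr_{T\Si}D^2\Psi\ge R^{-2}$ at $X$.

At all points of $\Si$ in the layer, $\tr_{T\Si}D^2(d^2/r^2)\ge2|\nabla d|^2/r^2-C/r$. Put $\psi_r=2(R/r)^2\Psi+Kd^2/r^2$, with $K$ so large that the second term dominates where $|\nabla d|>\frac14$. In both cases \eqref{eq:lap} gives $\Delta\psi_r\ge2r^{-2}-C/r\ge r^{-2}$.
\end{proof}

\subsection{A Hopf-type estimate}

\begin{proposition}\label{prop:hopf}
There is $C_1$, with $C_1r_0\le\frac14$, such that the following holds. If $a>0$, $0<r\le r_0$ and $v\ge ar$ on $\{d\ge r\}$, then $((1-C_1r)a,r)$ is admissible.
\end{proposition}

\begin{proof}
For $0<s\le r$ let $b(s)=s^{-1}\min_{\{d=s\}}v$. On $\Si\cap\{d\le s\}$ consider
\[
w=b(s)\big(d+Ks^2(\psi_s-C_0)\big),
\]
where $K$ is fixed so large that $\Delta w>Lb(s)$. We have $w\le b(s)$ everywhere, and $w\le v$ on $\{d=0\}$ and on $\{d=s\}$. At a positive maximum of $w-v$, \eqref{eq:jacobi} would give $Lb(s)<\Delta w\le\Delta v\le Lv\le Lb(s)$. Hence $v\ge w$, and so
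\[
b(s')\ge(1-2KC_0s)\,b(s)\quad\text{for }s/2\le s'\le s .
\]
Iterating over $s=2^{-j}r$ gives $b(s')\ge(1-4KC_0r)b(r)$ for all $s'\le r$. Take $C_1=4KC_0$ and decrease $r_0$.
\end{proof}

Together with \eqref{eq:interior}, this gives a constant $a_0>0$, depending only on the data, such that
\begin{equation}\label{eq:a0}
(a_0,r)\text{ is admissible for all }0<r\le r_0 .
\end{equation}

\section{Two-point inequalities}\label{sec:two}

\subsection{Contact points}
We use two values of a parameter $\lambda$, namely $\lambda=0$ and $\lambda=\lambda_0:=2(1-\beta_0^2)^{-1/2}$. Given a function $\phi(t,X)$ and $h\ge0$, put
\[
G^h(X,Y,t)=|X-Y-(t+h)e|+\lambda|d(X)-d(Y)|-\phi(t,X),\qquad X\in U^-,\ Y\in U^+ .
\]

\begin{lemma}\label{lem:slide}
Let $I=\{t_0\}$ or $I=[0,t_0]$, where $t_0>0$. Let $\mathcal L=\{r'\le d\le r''\}$, where $r'\ge0$, and let $\phi$ be continuous on $I\times\mathcal L$ with $\phi(t,X)\le t$. Then one of the following holds.
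\begin{enumerate}
\item $(1+\lambda)\rho_t(X)\ge\phi(t,X)$ for all $X\in U^-\cap\mathcal L$ and $0<t\in I$.
\item For some $h>0$, the function $G^h$ has minimum $0$ on $(U^-\cap\mathcal L)\times U^+\times I$. At a minimum point, $t>0$, $u(x)\ge u(y)$ and $\rho_t(X)\le\phi(t,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G^0\ge0$, then (1) holds, because $d$ is $1$-Lipschitz. Suppose that $G^0<0$ somewhere. The inequality $G^h\le0$ implies $z-z'\ge t+h-\phi\ge h$. Thus $M\ge u(x)\ge z\ge z'+h\ge u(y)+h\ge-M+h$, and the set of $(X,Y,t,h)$ with $h\ge0$ and $G^h\le0$ is compact. Let $h$ be the largest value which occurs. By continuity, $h>0$ and $\min G^h=0$. At a minimum point, $0<\rho_{t+h}(X)\le\phi(t,X)\le t$. The remaining assertions follow.
\end{proof}

A minimum point $(X,Y,t)$ as in (2) is called a \emph{contact point} if $X$ lies in the interior of $\mathcal L$ relative to $\overline\Om\times\R$. It is called \emph{full} if, in addition, $I=[0,t_0]$ and $t<t_0$. At a contact point we write $G=G^h$ and
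\[
\rho=|X-Y-(t+h)e|,\qquad E=\rho^{-1}\big(X-Y-(t+h)e\big).
\]
Then $|x-y|\le\rho\le\phi\le(1+\lambda)\rho$. In the rest of this section we assume that $\phi$ is $C^2$ near the contact point, and that there
\begin{equation}\label{eq:small}
d(X)\le r_0,\qquad\phi+|D\phi|\le\ep_0,\qquad\text{and }|\phi_t|\le\ep_0\text{ if the contact point is full}.
\end{equation}
Here $D$ acts on $X$ only, and $\ep_0\in(0,1)$ is a small constant depending only on the data.

\subsection{Contact on the wall}
A superscript $S$ denotes the component tangent to $S$.

\begin{lemma}\label{lem:bdry}
Let $\lambda=\lambda_0$, and let $\beta$ have modulus $\om$. If $X\in S$ or $Y\in S$ at a contact point, then both lie in $S$, and
\[
\p_\nn\phi\le C_2\big(\om(\phi)+|(D\phi)^S|\big),
\]
where $C_2$ depends only on the data.
\end{lemma}

\begin{proof}
On $S$ write $\nu=\beta\nn+\sqrt{1-\beta^2}\,\bar\nu$, where $\bar\nu$ is a unit vector tangent to $S$. Put
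\[
f=\frac{\beta}{\sqrt{1-\beta^2}},\qquad V=\nn-f\bar\nu .
\]
Then $V\cdot\nu=0$, $V\cdot\nn=1$ and $|V|\le\lambda_0/2$. A point of $U^\pm\cap S$ can be moved inside $U^\pm$ with initial velocity $V$, by keeping $z-u(x)$ constant.

If $d(X)=0<d(Y)$, we move $X$ in this way. The derivative of $G$ is at most $(1+|D\phi|)\lambda_0/2-\lambda_0<0$, which contradicts minimality. The case $d(Y)=0<d(X)$ is excluded by moving $Y$. Hence $X,Y\in S$.

Next we move $X$ in $U^-\cap S$, and $Y$ in $U^+\cap S$. Minimality gives $k_X,k_Y\ge0$ such that
\[
(E-D\phi)^S=-k_X\bar\nu_X\ \text{ at }X,\qquad E^S=-k_Y\bar\nu_Y\ \text{ at }Y .
\]
Taking lengths, we get $k_Y\le1$ and $|k_X-k_Y|\le|(D\phi)^S|+C\rho$.

Finally we move both points at once, with velocities $V_X$ and $V_Y$. The difference $d(X)-d(Y)$ stays zero to first order, so
\begin{align*}
0&\le(E-D\phi)\cdot V_X-E\cdot V_Y\\
&=-\p_\nn\phi+E\cdot(\nn(x)-\nn(y))+f(x)(k_X-k_Y)+(f(x)-f(y))k_Y .
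\end{align*}
We have $|\nn(x)-\nn(y)|\le C\rho$ and $|f(x)-f(y)|\le C\om(\rho)$. Since $\rho\le\om(\rho)\le\om(\phi)$ by \eqref{eq:sqrt}, the lemma follows.
\end{proof}

\subsection{Contact in the interior}

\begin{lemma}\label{lem:int}
Suppose that $X,Y\notin S$ at a contact point. Then $X,Y\in\Si$, and the following hold at $(t,X)$.
\begin{enumerate}
\item Let $\lambda=\lambda_0$ and $\mathcal E=1+|D\phi|^2/\phi$. Then $\Delta\phi\le C\mathcal E$. If the contact point is full and $\phi_{tt}\ge0$, then
\[
\Delta\phi+\phi_{tt}\le C\mathcal E+C|D\phi_t| .
\]
\item Let $\lambda=0$ and $\mathcal E=\phi+|D\phi|^2+|D\phi|^4/\phi$. Then $\Delta\phi\le C\mathcal E$. If the contact point is full, $\phi_{tt}\ge0$, and $\phi$ does not depend on $z$, then
\[
\Delta\phi+\phi_{tt}\le C\mathcal E+C|D\phi_t|\big(|\phi_t|+|D\phi|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We say that the contact point is \emph{on the ridge} if $\lambda>0$ and $d(X)=d(Y)$. Put $\delta=\rho+|D\phi|$.

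\emph{Step 1: first variation.} Let $G_\mu$ be obtained from $G$ by replacing $\lambda|d(X)-d(Y)|$ with $\mu(d(X)-d(Y))$. We claim that for some $\mu\in[-\lambda,\lambda]$ with $\mu(d(X)-d(Y))\ge0$, the derivative of $G_\mu$ is nonnegative on the tangent cone of $U^-\times U^+$. Off the ridge, $G=G_\mu$ nearby for a suitable $\mu=\pm\lambda$. On the ridge, the one-sided derivative of $G$ is the maximum over $|\mu|\le\lambda$ of the derivatives of $G_\mu$. The tangent cone is convex, so the claim follows from the minimax theorem.

The gradients of $G_\mu$ in $X$ and $Y$ are $\xi_X$ and $-\xi_Y$, where
\[
\xi_X=E+\mu Dd(X)-D\phi,\qquad\xi_Y=E+\mu Dd(Y).
\]
By \eqref{eq:taylor}, $E\cdot Dd(Y)=(d(X)-d(Y))/\rho+O(\rho)$. Hence $E\cdot\xi_Y\ge\frac12$ if $\ep_0$ is small. Also $|\xi_X-\xi_Y|\le C\delta$. Thus neither vector vanishes, and the claim implies that $X,Y\in\Si$ and
\begin{equation}\label{eq:normals}
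\xi_X=-|\xi_X|\nu_X,\qquad\xi_Y=-|\xi_Y|\nu_Y,\qquad|\nu_X-\nu_Y|\le C\delta .
\end{equation}
At a full contact point we have in addition $E\cdot e=-\phi_t$.

On the ridge, $|E\cdot Dd(Y)|\le C\rho$. Then $E'=E-(E\cdot Dd(Y))Dd(Y)$ has length at least $\frac12$, and
\begin{equation}\label{eq:transv}
|\nabla d(Y)|=|E'|/|\xi_Y|\ge c,\qquad|\nabla d(X)-\nabla d(Y)|\le C\delta .
\end{equation}

\emph{Step 2: second variation.} Let $V\in T_X\Si$, $V'\in T_Y\Si$ and $\sigma\in\R$. We require $\sigma=0$ unless the contact point is full, and $Dd(X)\cdot V=Dd(Y)\cdot V'$ on the ridge. There is a $C^2$ curve in $\Si\times\Si\times I$ with velocity $(V,V',\sigma)$ along which $G=G_\mu$. On the ridge this follows from \eqref{eq:transv} and the implicit function theorem, which allow us to keep $d(X)=d(Y)$. By Step 1 the contact point is a critical point of $G_\mu$ on $\Si\times\Si\times I$. Therefore the Hessian of $G_\mu$ is nonnegative on $(V,V',\sigma)$, that is,
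\begin{equation}\label{eq:second}
\begin{aligned}
\nabla^2\phi(V,V)+2\sigma D\phi_t\cdot V+\sigma^2\phi_{tt}
\le{}&\rho^{-1}\big|(V-V'-\sigma e)^\perp\big|^2+E\cdot\big(A_X(V,V)-A_Y(V',V')\big)\\
&+\mu\big(\nabla^2d_X(V,V)-\nabla^2d_Y(V',V')\big).
\end{aligned}
\end{equation}
Here $\perp$ denotes the component orthogonal to $E$.

\emph{Step 3: choice of directions.} We define a map $\cM:T_X\Si\to T_Y\Si$ which is $m$ times an isometry. Off the ridge, $m=1$ and $\cM$ is the rotation in the plane of $\nu_X,\nu_Y$ which takes $\nu_X$ to $\nu_Y$. On the ridge, by \eqref{eq:normals} and \eqref{eq:transv}, there is an orthogonal map $O$ with $|O-\mathrm{Id}|\le C\delta$ which takes $\nu_X$ to $\nu_Y$ and the direction of $\nabla d(X)$ to that of $\nabla d(Y)$. We put $m=|\nabla d(X)|/|\nabla d(Y)|$ and $\cM=mO$, so that $Dd(Y)\cdot\cM V=Dd(X)\cdot V$. In both cases $|\cM V-V|\le C\delta|V|$.

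Let $V_1,\dots,V_n$ be an orthonormal basis of $T_X\Si$. For the estimates of $\Delta\phi$ alone we take $V_i'=\cM V_i$ and $\sigma_i=0$. For the estimates involving $\phi_{tt}$ we add a reflection. Put
\[
w=e-\frac{e\cdot E}{E\cdot\xi_Y}E\quad\text{off the ridge},\qquad w=e-\frac{e\cdot E}{|E'|^2}E'\quad\text{on the ridge}.
\]
Since $e\cdot Dd=0$, we have $w\in T_Y\Si$ and $|w-e|\le2|\phi_t|$. Off the ridge, $(w-e)^\perp=0$. On the ridge, $|(w-e)^\perp|\le C\rho$ and $w\cdot Dd(Y)=0$. Take
\[
\sigma_i=\frac{2\,\cM V_i\cdot w}{|w|^2},\qquad V_i'=\cM V_i-\sigma_iw .
\]
Then
\[
1\le\sum_i\sigma_i^2=\frac{4m^2}{|w|^2}\le C,\qquad\sum_i\sigma_iV_i=\frac{2\cM^Tw}{|w|^2}.
\]

With either choice, $(V_i,V_i',\sigma_i)$ is allowed in \eqref{eq:second}, and the vectors $V_i'/m$ form an orthonormal basis of $T_Y\Si$. Moreover $V_i-V_i'-\sigma_ie=V_i-\cM V_i$ for the first choice, and $V_i-V_i'-\sigma_ie=V_i-\cM V_i+\sigma_i(w-e)$ for the second. After summation over $i$, the right-hand side of \eqref{eq:second} becomes
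\begin{equation}\label{eq:rhs}
\rho^{-1}\sum_i\big|(V_i-V_i'-\sigma_ie)^\perp\big|^2+E\cdot(H_X\nu_X-m^2H_Y\nu_Y)+\mu\big(\Delta d(X)-m^2\Delta d(Y)\big).
\end{equation}
This is at most $C\delta^2/\rho+C$, which proves (1).

\emph{Step 4: the case $\lambda=0$.} Now $\mu=0$, $m=1$, $\rho=\phi$ and $E=-\nu_Y$. By \eqref{eq:normals}, the angle $\vartheta$ between $\nu_X$ and $\nu_Y$ is acute and $\sin\vartheta\le|D\phi|$. Thus $1-\cos\vartheta\le|D\phi|^2$. The rotation $\cM$ fixes an $(n-1)$-dimensional subspace of $T_X\Si$, and for a unit vector $V\in T_X\Si$ orthogonal to it, $(V-\cM V)^\perp=(\cos\vartheta-1)\cM V$. So the first term of \eqref{eq:rhs} equals $(1-\cos\vartheta)^2/\rho\le|D\phi|^4/\phi$. Since $u(x)\ge u(y)$ and $\p_zH\ge0$, the second term is
\[
H(y,u(y))-H(x,u(x))\cos\vartheta\le C\rho+L|D\phi|^2 .
\]
Finally, $|\cM^Tw-e|\le C(|\phi_t|+|D\phi|)$, and $D\phi_t\cdot e=0$ if $\phi$ does not depend on $z$. This bounds the mixed term in \eqref{eq:second} and proves (2).
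\end{proof}

\section{Gap estimates}\label{sec:gap}

In this section $\beta$ has a modulus $\om$ satisfying \eqref{eq:sqrt}.

\subsection{The gap up to the wall}

\begin{proposition}\label{prop:wall}
There is $K_1\ge2$, depending only on the data, with the following property. Let $(a,r)$ be admissible, $0<t\le1/a$, and let $p>0$ satisfy
\[
p\le\frac{atr}{K_1},\qquad\om(p)\le\frac{at}{K_1}.
\]
Then $\rho_t\ge p$ on $U^-$.
\end{proposition}

\begin{proof}
Put $P=(1+\lambda_0)p$ and $\ell=8P/(at)$. For large $K_1$ we have $\ell\le r$. By Lemma \ref{lem:gap}(3),
\begin{equation}\label{eq:4P}
\rho_t\ge at\ell/2=4P\quad\text{on }\{d\ge\ell\}.
\end{equation}
On $\mathcal L=\{0\le d\le\ell\}$ let $\tilde\psi=\psi_\ell+Kd/\ell$, where $K=1+(1+C_2)C_0$. After decreasing $r_0$,
\[
0\le\tilde\psi\le C,\qquad|D\tilde\psi|\le C/\ell,\qquad\Delta\tilde\psi\ge\tfrac12\ell^{-2},\qquad\p_\nn\tilde\psi\ge\ell^{-1}+C_2|(D\tilde\psi)^S|\ \text{ on }S .
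\]
We apply Lemma \ref{lem:slide} with $\lambda=\lambda_0$, $I=\{t\}$ and $\phi=P(1+\ep\tilde\psi)$. We shall fix $\ep$ small first, and then $K_1$ large. Then $P\le\phi\le2P$ and $|D\phi|\le C\ep at$. Since $ar\le1$ and $at\le1$, we have $\phi\le t$, and \eqref{eq:small} holds.

Suppose that alternative (2) of Lemma \ref{lem:slide} occurs. By \eqref{eq:4P}, $d(X)<\ell$, so we have a contact point. If $X,Y\notin S$, then Lemma \ref{lem:int}(1) gives
\[
\frac{\ep P}{2\ell^2}\le C+C\frac{\ep^2P}{\ell^2}.
\]
We fix $\ep$ so that the last term is absorbed, and obtain $\ep P/\ell^2\le C$. On the other hand, by \eqref{eq:sqrt},
\[
\frac{P}{\ell^2}=\frac{(at)^2}{64P}\ge\frac{K_1^2\om(p)^2}{64P}\ge\frac{K_1^2}{64(1+\lambda_0)},
\]
which is a contradiction for large $K_1$. If $X$ or $Y$ lies in $S$, then Lemma \ref{lem:bdry} gives
\[
\frac{\ep at}{8}=\frac{\ep P}{\ell}\le C_2\,\om(2P)\le C\om(p)\le\frac{Cat}{K_1},
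\]
which is again false for large $K_1$. Hence $(1+\lambda_0)\rho_t\ge P$ on $U^-\cap\mathcal L$.
\end{proof}

\subsection{A criterion for the gradient bound}
From now on we assume that $r^{-\gamma}\om(r)$ is nondecreasing, and constants may also depend on $\gamma$. We denote by $\ep_1>0$ a small constant of this kind.

\begin{proposition}\label{prop:lip}
There is $K_2\ge1$ with the following property. Let $(a,r)$ be admissible, $ar\le\ep_1$ and $0<t_0\le r$. Suppose that $\rho_{t_0}\ge p>0$ on $U^-$, where
\[
p\le\tfrac12at_0r,\qquad K_2\,t_0\,\om(p)\le p .
\]
Then $v\ge cp/t_0$ in $\Om$.
\end{proposition}

\begin{proof}
Put $m=p/(4t_0)\le ar/8$, $b=(t/t_0)^\gamma$ and $g(s)=s/(1+s)$. We apply Lemma \ref{lem:slide} with $\lambda=\lambda_0$, $I=[0,t_0]$, $\mathcal L=\{0\le d\le r\}$ and
\[
\phi=mt\Big(1+b\big(1+\eta\,g(d/t)\big)\Big),\qquad\phi|_{t=0}=0,
\]
where $\eta\in(0,1)$ will be fixed below. The functions $g$, $(1+s)g'$ and $(1+s)^2g''$ are bounded, so
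\begin{gather*}
mt\le\phi\le3mt,\qquad|\phi_t|\le Cm,\qquad|D\phi|\le\eta mb,\\
\phi_{tt}\ge(\gamma-C\eta)\frac{mb}{t},\qquad|\Delta\phi|+|D\phi_t|+\frac{|D\phi|^2}{\phi}\le C\eta\frac{mb}{t}.
\end{gather*}
For small $\ep_1$ we have $\phi\le t$, and \eqref{eq:small} holds. At $t=t_0$ we have $\phi<p\le\rho_{t_0}$. At $d=r$, Lemma \ref{lem:gap}(3) gives $\rho_t\ge atr/2\ge4mt>\phi$. Thus alternative (2) of Lemma \ref{lem:slide} would produce a full contact point.

If $X,Y\notin S$, then Lemma \ref{lem:int}(1), with $\eta$ fixed small, gives $mb/t\le C$. But $p\ge K_2t_0\sqrt p$ by \eqref{eq:sqrt}, so
\[
\frac{mb}{t}\ge\frac{m}{t_0}=\frac{p}{4t_0^2}\ge\frac{K_2^2}{4}.
\]
If $X$ or $Y$ lies in $S$, then Lemma \ref{lem:bdry} and the monotonicity of $r^{-\gamma}\om$ give
\[
\eta mb\le C_2\,\om(3mt)\le C_2\,b\,\om(3mt_0)\le C_2\,b\,\om(p)\le\frac{4C_2}{K_2}mb .
\]
Both cases are impossible for large $K_2$. Therefore $(1+\lambda_0)\rho_t\ge mt$ on $U^-\cap\mathcal L$, and Lemma \ref{lem:gap}(2) gives $v\ge m/(1+\lambda_0)$ there. Outside $\mathcal L$ we have $v\ge ar\ge m$.
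\end{proof}

\subsection{Improvement of the Hopf constant}

\begin{proposition}\label{prop:gain}
There are $\tau\in(0,1/K_2]$ and $C_3\ge1$ with the following property. Let $(a,r)$ be admissible, $ar\le\ep_1$ and $t_0=\tau r$. Suppose that $\rho_{t_0}\ge p$ on $U^-$, where
\begin{equation}\label{eq:prange}
C_3(a+a^2)r^3\le p\le\tfrac12at_0r .
\end{equation}
Then $v\ge\big(a+p/r^2\big)\,r/4$ on $\{d\ge r/4\}$.
\end{proposition}

\begin{proof}
In this proof $\lambda=0$, $\tau\le1/20$, and the constants $C$ depend neither on $\tau$ nor on $C_3$. Put $\bar a=a/(1+2at_0)$. Then $\bar a\ge a/2$ and $\bar a\ge a-a^2r$, and Lemma \ref{lem:gap}(3) gives
\begin{equation}\label{eq:strict}
\rho_t>\bar atd\quad\text{for }0<d\le r,\ 0<t\le t_0 .
\end{equation}

\emph{Step 1.} We show that the two lower bounds for $\rho_{t_0}$ add up:
\begin{equation}\label{eq:add}
\rho_{t_0}\ge\bar at_0d+\frac p{16}\quad\text{on }U^-\cap\{d\le r/2\}.
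\end{equation}
We apply Lemma \ref{lem:slide} with $I=\{t_0\}$, $\mathcal L=\{0\le d\le r\}$ and
\[
\phi=\bar at_0d+\frac p4\Big(1-\frac dr\Big)+\frac{p}{16C_0}(\psi_r-C_0).
\]
By \eqref{eq:prange},
\[
\phi\le2at_0r,\qquad|D\phi|\le Cat_0,\qquad\Delta\phi\ge\frac{p}{16C_0r^2}-Cat_0 .
\]
For small $\ep_1$ we have $\phi\le t_0$ and $\phi\le(d+p)/4$, and \eqref{eq:small} holds. Hence $\phi<\rho_{t_0}$ where $d\le p$, and also where $d=r$, by \eqref{eq:strict}. In alternative (2) we would thus have a contact point with $p<d(X)<r$ and $p\le\rho=\phi<d(X)$. In particular $X,Y\notin S$. Lemma \ref{lem:int}(2) and $p\ge a^2r^3$ give
\[
\frac p{r^2}\le Car+C\frac{(ar)^4}{p}\le C(a+a^2)r .
\]
This contradicts \eqref{eq:prange} if $C_3$ is large. So $\rho_{t_0}\ge\phi$ on $U^-\cap\mathcal L$, and \eqref{eq:add} follows.

\emph{Step 2.} We pass from $t_0$ to smaller $t$. Fix a smooth function $\chi:[\frac18,\frac12]\to[-1,1]$ which equals $1$ on $[\frac14,\frac38]$ and $-1$ at both endpoints. We apply Lemma \ref{lem:slide} with $I=[0,t_0]$, $\mathcal L=\{r/8\le d\le r/2\}$ and
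\[
\phi=\bar atd+\frac p{40}\Big(\frac t{t_0}\chi\Big(\frac dr\Big)+\frac{t^2}{t_0^2}\Big).
\]
By \eqref{eq:prange},
\begin{gather*}
\tfrac1{20}atr\le\phi\le atr,\qquad|D\phi|\le Cat,\qquad|\phi_t|\le Car,\qquad|D\phi_t|\le Ca,\\
\phi_{tt}=\frac{p}{20\tau^2r^2},\qquad\Delta\phi\ge-C\frac p{r^2}-Cat .
\end{gather*}
Again $\phi\le t$, and \eqref{eq:small} holds for small $\ep_1$. We have $\phi<\rho_t$ at $t=t_0$ by \eqref{eq:add}, and on $\p\mathcal L$ by \eqref{eq:strict}. So alternative (2) would produce a full contact point, and $X,Y\notin S$ because $\phi<r/8$. Since $|D\phi|^4/\phi\le Ca^3t^3/r\le Ca^2r$, Lemma \ref{lem:int}(2) gives
\[
\frac{p}{20\tau^2r^2}\le C\frac p{r^2}+C(a+a^2)r\le C\frac p{r^2}.
\]
We fix $\tau$ so small that this is false. Then $\rho_t\ge\phi$ on $U^-\cap\mathcal L$, and Lemma \ref{lem:gap}(2) yields
\[
v\ge\frac{\bar ar}{4}+\frac{p}{40t_0}\quad\text{for }r/4\le d\le3r/8 .
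\]
The same bound holds for $d\ge3r/8$, where $v\ge ar/4+ar/8$. Finally, the right-hand side is at least $\frac r4\big(a-a^2r+2p/r^2\big)\ge\frac r4\big(a+p/r^2\big)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
The bound \eqref{eq:hopf-intro} follows from \eqref{eq:a0}. By \eqref{eq:sqrt} it remains to show $|u(x)-u(y)|\le C\om(p)$ whenever $|x-y|<p$.

If $p>r_0^2$ or $K_1\om(p)>1$, then $\om(p)\ge c$, and the claim follows from $|u|\le M$. Otherwise $p\le r_0\om(p)$, and Proposition \ref{prop:wall} applies to $(a_0,r_0)$ with $t=K_1\om(p)/a_0$. Lemma \ref{lem:gap}(1) then gives $|u(x)-u(y)|<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Choose $R_0\le r_0$ with $a_0R_0\le\ep_1$, and put $R_j=4^{-j}R_0$. Starting from \eqref{eq:a0}, we construct admissible pairs $(a_j,R_j)$ with $a_jR_j\le\ep_1$. Given $a_j$, let
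\[
t_j=\tau R_j,\qquad s_j=a_jt_j/K_1 .
\]

\emph{Case 1: $\om(s_jR_j)\le s_j$.} Proposition \ref{prop:wall} gives $\rho_{t_j}\ge p:=s_jR_j$. Moreover $K_2t_j\om(p)\le K_2\tau R_js_j\le p$. By Proposition \ref{prop:lip},
\begin{equation}\label{eq:stop}
v\ge c\,a_jR_j\quad\text{in }\Om,
\end{equation}
and the construction stops.

\emph{Case 2: $\om(s_jR_j)>s_j$.} Then $p_j:=\om^{-1}(s_j)<s_jR_j$, and Proposition \ref{prop:wall} gives $\rho_{t_j}\ge p_j$. Put $g_j=p_j/R_j^2$ if $p_j\ge C_3(a_j+a_j^2)R_j^3$, and $g_j=0$ otherwise. We have $v\ge(a_j+g_j)R_{j+1}$ on $\{d\ge R_{j+1}\}$. This is trivial if $g_j=0$, and is Proposition \ref{prop:gain} otherwise. By Proposition \ref{prop:hopf}, the pair $(a_{j+1},R_{j+1})$ is admissible, where
\[
a_{j+1}=(1-C_1R_{j+1})(a_j+g_j).
\]
Since $0\le g_j\le a_j/2$ and $C_1R_0\le\frac14$, we have
\begin{equation}\label{eq:ratio}
\tfrac3{16}s_j\le s_{j+1}\le\tfrac38s_j,\qquad a_{j+1}\ge a_0\Big(1-C_1\sum_{i\ge1}R_i\Big)\ge\frac{a_0}{2}.
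\end{equation}
In particular $a_{j+1}R_{j+1}\le\ep_1$, and the construction continues.

Suppose that Case 2 occurs for $j=0,\dots,J-1$. Using $g_j\ge p_j/R_j^2-C_3(a_j+a_j^2)R_j$ and $a_j\ge a_0/2$, we find
\[
\frac1{a_{j+1}}\le\frac1{a_j}-\frac{g_j}{2a_j^2}+CR_j\le\frac1{a_j}-\frac{\tau^2}{2K_1^2}\,\frac{\om^{-1}(s_j)}{s_j^2}+CR_j .
\]
Summation gives $\sum_{j<J}\om^{-1}(s_j)/s_j^2\le C$. By \eqref{eq:ratio},
\[
\int_{(3/8)^Js_0}^{s_0}\frac{\om^{-1}(s)}{s^3}\,ds\le\sum_{j<J}\frac{\om^{-1}(s_j)}{2s_{j+1}^2}\le C .
\]
In view of \eqref{eq:YW2}, this bounds $J$ in terms of the data and $\om$. Hence Case 1 occurs after a controlled number of steps, and \eqref{eq:stop} with $a_j\ge a_0/2$ is the desired estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
A weak solution is a function satisfying
\begin{equation}\label{eq:weak}
\int_\Om(Tu\cdot D\varphi+\kappa u\varphi)\,dx=\int_{\p\Om}\beta\varphi\,d\cH^{n-1}\qquad\text{for all }\varphi\in W^{1,1}(\Om).
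\end{equation}
Uniqueness follows by testing with the difference of two solutions, since $T$ is monotone.

Let $\beta_0=\max|\beta|$. Extend $\beta$ to $\R^n$ with the same modulus, truncate at $\pm\beta_0$, and mollify. This gives smooth functions $\beta_k\to\beta$ with modulus $\om$ and $|\beta_k|\le\beta_0$. For a smooth domain, a smooth $\beta_k$ with $|\beta_k|<1$, and $\kappa>0$, problem \eqref{eq:cap} has a solution $u_k\in C^\infty(\overline\Om)$, see \cite{Ura,SS,Ger}. By the height estimate of Concus--Finn \cite{CF}, $|u_k|\le M(n,\Om,\kappa)$.

Theorem \ref{thm:mod} and interior elliptic estimates show that a subsequence converges uniformly on $\overline\Om$ and in $C^\infty_{\rm loc}(\Om)$. Its limit $u$ satisfies \eqref{eq:hopf-intro} and \eqref{eq:mod-intro}. Testing the equation of $u_k$ with $u_k$ bounds $\int_\Om|Du_k|$, so $u\in W^{1,1}(\Om)$. Identity \eqref{eq:weak} passes to the limit by dominated convergence.

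If $\om$ is as in Theorem \ref{thm:grad}, then $|Du_k|\le C$, and the $\beta_k$ are bounded in some H\"older space. After changing the vector field $T$ for large gradients, the $u_k$ solve one uniformly elliptic conormal problem, with bounded right-hand sides and uniformly H\"older boundary data. By \cite[Theorem 2]{Lie88}, bounded solutions of such problems satisfy a uniform estimate in $C^{1,\alpha'}(\overline\Om)$ for some $\alpha'>0$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Here constants may depend on $\om$ and $\theta_0$. Put $k(s)=\om^{-1}(s)/s$. This function is nondecreasing, and $\sum_{j\ge0}2^jk(2^{-j})<\infty$ by \eqref{eq:YW2}. In particular $k(s)/s\to0$ as $s\to0$.

\emph{Step 1: a holomorphic function.} Let $b\ge0$ be a smooth even function on $\R$, supported in $\{1\le|t|\le4\}$ and positive on $\{\frac32\le|t|\le3\}$. For $\zeta=s+it$ with $s>0$, let
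\[
\Theta_*(\zeta)=\frac1\pi\int_\R\frac{b(t')}{\zeta-it'}\,dt' .
\]
This function is holomorphic and extends to a Lipschitz function on $\{s\ge0\}$, with $\Theta_*(0)=0$. Its real part is the Poisson integral of $b$. Hence $\operatorname{Re}\Theta_*\ge0$ everywhere, and $\operatorname{Re}\Theta_*\ge c$ on $\{\frac32\le|\zeta|\le3\}$. Choose $\eta_0$ with $\tanh\eta_0=\cos\theta_0$, and put
\[
\Theta(\zeta)=\xi+i\eta=i\eta_0+\sum_{j\ge0}k(2^{-j})\,\Theta_*(2^j\zeta).
\]
Then $\Theta$ is holomorphic in $\{s>0\}$ and Lipschitz on $\{s\ge0\}$, and $\Theta(0)=i\eta_0$. Moreover,
\begin{equation}\label{eq:xi}
\xi(\zeta)\ge c\,k(|\zeta|/3)\quad\text{for }0<|\zeta|\le1,\qquad\xi(it)\le Ck(|t|).
\end{equation}
For the first bound, use a term with $\frac32\le2^j|\zeta|\le3$. For the second, note that at most three terms contribute, and each has $2^{-j}\le|t|$.

\emph{Step 2: the minimal graph.} Define
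\[
F(\zeta)=\Big(s,\ \operatorname{Im}\int_0^\zeta\sin\Theta,\ \operatorname{Im}\int_0^\zeta\cos\Theta\Big).
\]
Its components are harmonic, and
\[
\p_sF=(1,\ \cos\xi\sinh\eta,\ -\sin\xi\sinh\eta),\qquad\p_tF=\cosh\eta\,(0,\ \sin\xi,\ \cos\xi).
\]
Thus $F$ is a conformal minimal immersion, with unit normal
\[
\nu=\frac{(\sinh\eta,\ -\cos\xi,\ \sin\xi)}{\cosh\eta}.
\]
Fix a rectangle $Q=[0,\delta]\times[-\delta,\delta]$, $\delta\le\frac12$, on which $\xi\le1$. Let $\Pi=(F_1,F_2)$. For $\zeta,\zeta'\in Q$ put $l=|t-t'|$ and $\varrho=|\Pi(\zeta)-\Pi(\zeta')|$. Then $|s-s'|\le\varrho$. At least half of the interval between $t$ and $t'$ has distance at least $l/4$ from $0$, so \eqref{eq:xi} gives
\[
C\varrho\ge|F_2(s+it)-F_2(s+it')|\ge c\,l\,k(l/12)\ge c\,\om^{-1}(l/12).
\]
Hence $|\zeta-\zeta'|\le C\om(\varrho)$. So $\Pi$ is injective on $Q$, and its inverse has modulus $C\om$. Since $F_2(-i\delta)<0<F_2(i\delta)$, the image $\Pi(Q)$ contains a neighbourhood of $0$ in $\{x_1\ge0\}$.

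Put $u(x)=F_3(\Pi^{-1}(x_1,x_2))$ for $x\in\R^n$ near $0$ with $x_1\ge0$. Where $x_1>0$ we have $\sin\xi>0$, so $u$ is a smooth solution of $\dv Tu=0$ there, with $Tu=-(\nu_1,\nu_2,0,\dots,0)$. As $\Theta$ is Lipschitz, both $u$ and $Tu$ have modulus $C\om$ up to $\{x_1=0\}$.

\emph{Step 3: the conclusions.} Let $\Om$ be the ball with centre $(R,0,\dots,0)$ and small radius $R$. Then $\overline\Om\setminus\{0\}\subset\{x_1>0\}$, and $\beta=-Tu\cdot\nn$ has modulus $C\om$. Away from $0$ we have $|\beta|\le|Tu|<1$, and $\beta(0)=\tanh\eta_0=\cos\theta_0$. By compactness, (1) follows.

For small $t>0$ let $s=\om^{-1}(t)=o(t^2)$ and $x=(\Pi(s+it),0,\dots,0)$. Then $x_1=s$, and $|x_2|\le F_2(it)+Cs\le Cs$ by \eqref{eq:xi}. Hence $x\in\Om$ and $|x|\le Cs$. On the other hand,
\[
u(x)-u(0)=F_3(s+it)\ge\tfrac12t-Cs\ge\tfrac14t=\tfrac14\om(s)\ge c\,\om(|x|).
\]
Since $\om(r)/r\to\infty$ as $r\to0$, this proves (2).

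Finally let $u_\ep(x)=u(x_1+\ep,x_2,\dots,x_n)$. These are smooth minimal graphs over $\overline\Om$. The functions $u_\ep$ and $Tu_\ep$ have modulus $C\om$ and converge uniformly to $u$ and $Tu$. If $\sup|Du_\ep|$ were bounded along a sequence $\ep\to0$, then $u$ would be Lipschitz. This proves (3).
\end{proof}

\end{document}
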